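# Optimal majorization of Schrödinger perturbations and the quadratic loss in the Gaussian exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdan and Szczypkowski bounded Schrödinger perturbations of a transition density $p\le Cp^*$ by $(C/(1-\eta-\varepsilon))^{1+Q/\varepsilon}p^*$. We replace this factor by $\frac{C}{1-\eta}e^{Q/(1-\eta)}$, which is the best possible for every $C\ge2$. We then determine how much of the Gaussian exponent a time-dependent potential with Kato bound $\eta<1$ can destroy. Interpolation bounds the relative loss by $\eta$. We show that the worst loss lies between $\eta^2$ and $\eta^2/(1-\eta+\eta^2)$ in every dimension. For a directional form of the Kato condition used with the 4G theorem, we find the exact threshold.

## 1. Known and new results

### 1.1. Majorization

Let $(X,dz)$ be a σ-finite measure space. A *transition density* is a measurable function $p(s,x,t,y)\ge0$, defined for $s<t$, that satisfies the Chapman–Kolmogorov equations. For measurable $q\ge0$ on $\mathbb R\times X$, put $p_0=p$ and

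$$p_n(s,x,t,y)=\int_s^t\!\!\int_X p(s,x,u,z)q(u,z)p_{n-1}(u,z,t,y)\,dz\,du,\qquad p[q]=\sum_{n\ge0}p_n .$$

Then $p[q]$ is again a transition density [BHJ, Lemma 2]. Throughout, $Q(s,t)\in[0,\infty)$ is *superadditive*: $Q(s,u)+Q(u,t)\le Q(s,t)$ for $s<u<t$.

Let $p^*$ be a second transition density and let $C\ge1$, $\eta\ge0$. Assume that, for all $s<t$ and $x,y$,

$$p(s,x,t,y)\le Cp^*(s,x,t,y),\tag{1}$$

$$\int_s^t\!\!\int_X p(s,x,u,z)q(u,z)p^*(u,z,t,y)\,dz\,du\le[\eta+Q(s,t)]\,p^*(s,x,t,y).\tag{2}$$

The main theorem of Bogdan and Szczypkowski [BS, Theorem 1.1] assumes in addition one-sided continuity of $Q$, and gives

$$p[q]\le\Big(\frac{C}{1-\eta-\varepsilon}\Big)^{1+Q(s,t)/\varepsilon}p^*,\qquad 0<\varepsilon<1-\eta.\tag{3}$$

This bound is also the one used in [BBS], and it is the best I know in this generality.

More is known when $p^*=p$. For linear $Q$, [BHJ, Theorem 3] gives the factor $(1-\eta)^{-1}e^{Q/(1-\eta)}$. For superadditive $Q$, [J] and [BJS] give $(1-\eta)^{-1-Q/\eta}$. These proofs need the same kernel on both sides of $q$.

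**Theorem 1.** *Assume (1) and (2) with $\eta<1$ and any superadditive $Q$. Then*

$$p[q](s,x,t,y)\le\frac{C}{1-\eta}\exp\Big(\frac{Q(s,t)}{1-\eta}\Big)\,p^*(s,x,t,y).\tag{4}$$

*For every $C\ge2$, every $\eta\in[0,1)$ and every value of $Q(s,t)$, the factor in (4) is the smallest possible.*

The growth rate in (4) does not depend on $C$. Since $\log\frac{1-\eta}{1-\eta-\varepsilon}>\frac{\varepsilon}{1-\eta}$, the factor in (3) is more than $(C/(1-\eta))^{Q/\varepsilon}$ times the factor in (4). The optimality statement shows that the rate of [J, BJS] does not extend to majorants.

### 1.2. Gaussian bounds

On $\mathbb R^d$, $d\ge1$, let

$$g_c(t,x)=\Big(\frac{c}{4\pi t}\Big)^{d/2}e^{-c|x|^2/(4t)},\qquad g=g_1 .$$

We identify a kernel $h(t,x)$ with $h(t-s,y-x)$. Write $q\in\mathcal K(h;\eta,Q)$ if, for all $s<t$ and $x$, both integrals

$$\int_s^t\!\!\int h(u-s,z-x)q(u,z)\,dz\,du,\qquad \int_s^t\!\!\int h(t-u,x-z)q(u,z)\,dz\,du\tag{5}$$

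are at most $\eta+Q(s,t)$. This is the forward and backward Kato condition with bound $\eta$. For example, if $h$ is a heat kernel and both integrals are at most $\eta$ whenever $t-s\le\tau$, one can take $Q(s,t)=\eta(t-s)/\tau$.

Let $\mathbb E$ denote expectation for the Brownian bridge $Y$ associated with $g$, from $(s,x)$ to $(t,y)$. Put $A=\int_s^tq(u,Y_u)\,du$. The $n$-th term of $g[q]$ is $g\,\mathbb EA^n/n!$. Summing, and then using Jensen's inequality, gives

$$g[q]=g\,\mathbb Ee^{A},\qquad g[q]\le g[q/\theta]^{\theta}g^{1-\theta}\quad(0<\theta<1).\tag{6}$$

The question is for which $a$ one has $g[q]\le\mathrm{const}\cdot g_a$ on bounded time intervals. The following is known.

* Building on Zhang [Z1], the 4G theorem of [BS] gives this bound if $M'N<1$. Here $N$ is the sum of the suprema of the two integrals (5) over short time intervals, for $h=g_c$ with $c=\min(a,1-a)$. The explicit constant satisfies $M'\ge c^{-d/2}$, and $M'\sim(1-a)^{-3d/2}$ as $a\to1$ [BS, Section 4].
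* Liskevich, Vogt and Voigt [LVV] (see also [V]) proved, in a more general setting, that Kato bounds below $1$ preserve Gaussian upper bounds. Applying this to $q/\theta$ with $\theta>\eta$, and using (6), gives every $a<1-\eta$. I take this linear loss as the benchmark.
* The value $a=1$ requires $\mathbb EA$ to be bounded; see [Z2, BDS]. This can fail even for time-independent potentials of Kato class [JS].

For $0<a<1$ and a unit vector $v$, put

$$h_{a,v}(t,x)=\sqrt{1-a}\;g(t,x)\,e^{a(v\cdot x)^2/(4t)} .$$

This heat kernel has the variance of $g_{1-a}$ in the direction $v$, and that of $g$ in the orthogonal directions. For $d=1$ it is the kernel $g_{1-a}$ of the 4G theorem.

**Theorem 2.** *Let $0<a<1$, and assume one of the following.*

*(i) $q\in\mathcal K(g;\eta,Q)$. In this case put $k=\frac12\Big(1+\sqrt{\frac{1+3a}{1-a}}\Big)$.*

*(ii) $q\in\mathcal K(h_{a,v};\eta,Q)$ for every unit vector $v$. In this case put $k=(1-a)^{-1/2}$.*

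*If $k\eta<1$ and $\delta=(1-k\eta)/2$, then for all $s<t$ and $x,y$,*

$$g[q](s,x,t,y)\le\delta^{-1/\delta}\Big(\frac{e}{a\delta}\Big)^{d/2}e^{kQ(s,t)/\delta}\,g_a(t-s,y-x).\tag{7}$$

In case (ii) we have $k\,h_{a,v}\le c^{-d/2}g_c$ for $c=\min(a,1-a)$. So the condition $M'N<1$ of [BS] implies (ii) with $k\eta<1$.

**Theorem 3.** *Let $0<\eta<1$ and $a=1-\eta^2$. In every dimension there is a locally bounded $q\ge0$ that belongs to $\mathcal K(g;\eta,0)$ and to every $\mathcal K(h_{a,v};\eta,0)$, and such that, for some $c_\eta>0$,*

$$\sup_{x,y}\frac{g[q](0,x,1/n,y)}{g_a(1/n,y-x)}\ge c_\eta\sqrt n,\qquad n=1,2,\dots$$

Thus **the threshold $\eta<\sqrt{1-a}$ in Theorem 2(ii) is exact** for every $a$ and $d$. The bound fails at the endpoint, even locally in time.

For the standard Kato condition (i) and $0<\eta<1$, let $a^*(\eta)$ be the supremum of those $a$ for which every $q\in\mathcal K(g;\eta,Q)$, with any $Q$, satisfies $g[q]\le\mathrm{const}\cdot g_a$ on bounded time intervals.

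**Corollary 4.** *In every dimension,*

$$\eta^2\ \le\ 1-a^*(\eta)\ \le\ \frac{\eta^2}{1-\eta+\eta^2}.\tag{8}$$

*Proof.* In case (i), $k>1$ and $k^2-k=a/(1-a)$. So $k\eta<1$ is equivalent to $a/(1-a)<(1-\eta)/\eta^2$, that is, to $1-a>\eta^2/(1-\eta+\eta^2)$. This gives the upper bound. The lower bound follows from Theorem 3, because $g_{a'}\le(a'/a)^{d/2}g_a$ for $a'\ge a$. ∎

The upper bound in (8) is strictly below the benchmark $\eta$ for every $\eta\in(0,1)$. The two sides of (8) differ by a factor of at most $4/3$, and

$$1-a^*(\eta)=\eta^2+O(\eta^3)\qquad(\eta\to0).$$

I do not determine $a^*(\eta)$ inside the interval (8), nor the optimal factor in (4) for $C<2$.

**Methods.** Lemma 5 is a lemma of Khasminskii type. The proof of Theorem 2 uses Davies' exponential weights [D], interpolation in the potential as in [LVV], and Coulhon's extrapolation argument [C]. Kato-type norms with a drift appear in [MS]. The main new step is Lemma 6. It replaces the 4G inequality, and its constant does not depend on the dimension.

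## 2. Proof of Theorem 1

Fix $t$. For measurable $f\ge0$ on $(-\infty,t)\times X$, put

$$Kf(s,x)=\int_s^t\!\!\int_Xp(s,x,u,z)q(u,z)f(u,z)\,dz\,du .$$

**Lemma 5.** *Suppose that, for all $s<r\le t$ and $x\in X$,*

$$\int_s^r\!\!\int_Xp(s,x,u,z)q(u,z)f(u,z)\,dz\,du\le[\eta+Q(s,r)]f(s,x).\tag{9}$$

*Then*

$$K^nf(s,x)\le f(s,x)\sum_{j=0}^n\binom nj\eta^{n-j}\frac{Q(s,t)^j}{j!}.$$

*If $\eta<1$, it follows that $\sum_nK^nf(s,x)\le(1-\eta)^{-1}e^{Q(s,t)/(1-\eta)}f(s,x)$.*

*Proof.* Put $F(u)=Q(u,t)$. This function is nonincreasing, and $Q(s,r)\le F(s)-F(r)$ for $s<r<t$.

Let $0\le\ell<F(s)$. The set $I=\{u\in(s,t):F(u)>\ell\}$ is empty or is an interval with left endpoint $s$. Every $r\in I$ satisfies $Q(s,r)\le F(s)-\ell$. Letting $r\uparrow\sup I$ in (9) gives

$$K(\mathbf 1_{\{F>\ell\}}f)(s,x)\le(\eta+F(s)-\ell)f(s,x).\tag{10}$$

If $I$ is empty, (10) is trivial.

Let $P$ be a polynomial with nonnegative coefficients. For $s<u<t$,

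$$P(F(u))=P(0)+\int_0^{F(s)}P'(\ell)\,\mathbf 1_{\{F(u)>\ell\}}\,d\ell .$$

Apply (9) with $r=t$ to the first term and (10) to the second. Tonelli's theorem and integration by parts give

$$\begin{aligned}K(P(F)f)(s,x)&\le\Big[P(0)(\eta+F(s))+\int_0^{F(s)}P'(\ell)(\eta+F(s)-\ell)\,d\ell\Big]f(s,x)\\&=\big((\eta+J)P\big)(F(s))\,f(s,x),\end{aligned}$$

where $JP(r)=\int_0^rP$. By induction, $K^nf\le((\eta+J)^n1)(F)\,f$, which is the first claim. The second follows from $\sum_{n\ge j}\binom nj\eta^{n-j}=(1-\eta)^{-j-1}$. ∎

**The bound (4).** Fix $t,y$ and take $f=p^*(\cdot,\cdot,t,y)$. For $r=t$, condition (9) is (2). For $r<t$, write (2) with endpoint $(r,w)$, multiply by $p^*(r,w,t,y)$ and integrate in $w$. The Chapman–Kolmogorov equations for $p^*$ turn the result into (9). By (1), $p_n(\cdot,\cdot,t,y)\le CK^nf$. Lemma 5 now gives (4).

**Optimality.** Fix $C\ge2$ and $\omega\ge0$, and put $Q(s,t)=\omega(t-s)$. Let $X=\{0,1\}$ with counting measure, and set

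$$p^*(s,x,t,0)=1/C,\qquad p^*(s,x,t,1)=1-1/C.$$

This is a transition density with $Cp^*\ge1$. Hence (1) holds for every Markov transition function $p$ on $X$. Condition (2) becomes

$$\int_s^t\sum_zp(s,x,u,z)q(u,z)\,du\le\eta+\omega(t-s).\tag{11}$$

If $\eta=0$, take $p(s,x,t,y)=\mathbf 1_{\{x=y\}}$ and $q\equiv\omega$. Then (4) is an equality at $x=y=0$.

If $\eta>0$, put $\beta=\omega/\eta$. Let $p$ be the chain that jumps from $0$ to $1$ at rate $\beta$ and from $1$ to $0$ at rate $n$. Let $q(u,z)=n\eta\,\mathbf 1_{\{z=1\}}$. For both values of $x$,

$$p(s,x,u,1)\le\frac{\beta+ne^{-(n+\beta)(u-s)}}{n+\beta}\le\frac\beta n+e^{-n(u-s)},$$

so (11) holds. The matrix $p[q](0,\cdot,1,\cdot)$ is the exponential of

$$\begin{pmatrix}-\beta&\beta\\ n&-n(1-\eta)\end{pmatrix}.$$

The displayed matrix has trace $-\beta-n(1-\eta)$ and determinant $-n\omega$. As $n\to\infty$, its eigenvalues therefore satisfy $\lambda_-\sim-n(1-\eta)$ and $\lambda_+\to\omega/(1-\eta)$. For $s=0$, $t=1$, $x=1$, $y=0$ we get

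$$\frac{p[q]}{p^*}=Cn\,\frac{e^{\lambda_+}-e^{\lambda_-}}{\lambda_+-\lambda_-}\longrightarrow\frac{C}{1-\eta}\,e^{\omega/(1-\eta)} .$$

This proves Theorem 1. ∎

## 3. Proof of Theorem 2

For $\xi\in\mathbb R^d$, put $\mu=|\xi|^2(1-a)/a$ and

$$\phi(t,x)=g(t,x)\,e^{\xi\cdot x-t|\xi|^2/a}=e^{-\mu t}g(t,x-2t\xi).$$

This is a transition density, and

$$\int\phi(t,x)\,dx\le1,\qquad\phi(t,x)\le(4\pi t)^{-d/2}.\tag{12}$$

**Lemma 6.** *Under either hypothesis of Theorem 2, $q\in\mathcal K(\phi;k\eta,kQ)$ for every $\xi$.*

*Proof.* In case (ii), write $\xi=|\xi|v$. Then $\xi\cdot x-t|\xi|^2/a\le a(v\cdot x)^2/(4t)$. Hence $\phi\le k\,h_{a,v}$, which proves the claim.

In case (i) we may assume $\xi\ne0$, since $k\ge1$. Define

$$\sigma(t,x)=-2\xi\cdot\nabla\phi-\mu\phi=\Big(\frac{\xi\cdot(x-2t\xi)}{t}-\mu\Big)\phi(t,x).$$

We have $\|\sigma(t,\cdot)\|_1\le(|\xi|\sqrt{2/t}+\mu)e^{-\mu t}$, so $\sigma$ is integrable on $(0,\infty)\times\mathbb R^d$.

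We claim that, for every $t>0$ and almost every $x$,

$$\phi(t,x)=g(t,x)+\int_0^t\!\!\int\sigma(r,w)\,g(t-r,x-w)\,dw\,dr.\tag{13}$$

Take the Fourier transform in $x$, with dual variable $\zeta$, and put $\rho=\mu+2i\xi\cdot\zeta$. Then $\hat\phi=e^{-t(|\zeta|^2+\rho)}$ and $\hat\sigma=-\rho\hat\phi$. So (13) reduces to $e^{-\rho t}=1-\int_0^t\rho e^{-\rho r}dr$.

Next we compute the mass of $\sigma^+=\max(\sigma,0)$. Let $Z$ be standard normal, and let $V$ be an independent exponential variable of mean $1$. Put $\alpha=|\xi|^2/\mu=a/(1-a)$. Then

$$\int_0^\infty\!\!\!\int\sigma^+=\int_0^\infty e^{-\mu t}\,\mathbf E\big(|\xi|\sqrt{2/t}\,Z-\mu\big)^+dt=\mathbf E\big(\sqrt{2\alpha/V}\,Z-1\big)^+ .$$

For $r>0$,

$$\mathbf P\big(\sqrt{2\alpha/V}\,Z>r\big)=\tfrac12\,\mathbf E\big(1-e^{-2\alpha Z^2/r^2}\big)=\tfrac12\Big(1-\frac r{\sqrt{r^2+4\alpha}}\Big).$$

Integrating over $r>1$ gives

$$\int_0^\infty\!\!\!\int\sigma^+=\tfrac12\big(\sqrt{1+4\alpha}-1\big)=k-1.\tag{14}$$

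Now fix $s<t$. For $s\le s'<t$, let

$$U(s',x')=\int_{s'}^t\!\int g(u-s',z-x')q(u,z)\,dz\,du .$$

Then $U(s',x')\le\eta+Q(s',t)\le\eta+Q(s,t)$. Replacing $\sigma$ by $\sigma^+$ in (13) gives an upper bound for $\phi$. By Tonelli's theorem and (14),

$$\begin{aligned}\int_s^t\!\!\int\phi(u-s,z-x)q(u,z)\,dz\,du&\le U(s,x)+\int_0^{t-s}\!\!\!\int\sigma^+(r,w)\,U(s+r,x+w)\,dw\,dr\\&\le k\,[\eta+Q(s,t)].\end{aligned}$$

For the second integral in (5), use $U^*(t',x')=\int_s^{t'}\!\int g(t'-u,x'-z)q(u,z)\,dz\,du$ in place of $U$. It obeys the same bound for $s<t'\le t$, and it is evaluated at $(t,x)$ and at $(t-r,x-w)$. ∎

**Proof of (7).** By monotone convergence we may assume that $q$ is bounded. Fix $\xi$ and put

$$\theta=1-\delta,\qquad T=\phi[q],\qquad S=\phi[q/\theta],\qquad H(s,t)=e^{kQ(s,t)/\delta}.$$

Note that $\theta-k\eta=\delta$, that $H\ge1$, and that $H(s,m)H(m,t)\le H(s,t)$.

The exponential weights telescope in each term of the series, so

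$$T(s,x,t,y)=g[q](s,x,t,y)\,e^{\xi\cdot(y-x)-(t-s)|\xi|^2/a},\tag{15}$$

and likewise for $S$. Therefore (6) gives $T\le S^\theta\phi^\delta$. Clearly also $T\le S$.

Apply Lemma 5 to the kernel $\phi$, the potential $q/\theta$ and $f=1$. By Lemma 6, condition (9) holds with $k\eta/\theta$ and $kQ/\theta$ in place of $\eta$ and $Q$. Using (12), we obtain the first of the bounds

$$\int S(s,x,t,y)\,dy\le\frac{H(s,t)}\delta,\qquad\int S(s,x,t,y)\,dx\le\frac{H(s,t)}\delta.\tag{16}$$

For the second, use the potential $\check q(u,z)=q(-u,-z)$ and the superadditive function $Q(-t,-s)$. This exchanges the two integrals in (5), and $\phi[\check q/\theta](-t,-y,-s,-x)=S(s,x,t,y)$.

Fix $\tau_0>0$. Let $B$ be the smallest constant such that

$$T(s,x,t,y)\le B\,(4\pi(t-s))^{-d/2}H(s,t)$$

for all $x,y$ and $0<t-s\le\tau_0$. It is finite, because $T\le e^{\tau_0\sup q}\phi$ in this range.

Let $\tau=t-s\le\tau_0$ and $m=s+\delta\tau$, so that $t-m=\theta\tau$. In the identity

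$$T(s,x,t,y)=\int T(s,x,m,z)\,T(m,z,t,y)\,dz,$$

bound the first factor by $S^\theta\phi^\delta$ and write the second as $T^\theta T^\delta$. By (12), the definition of $B$, and $T\le S$,

$$T(s,x,t,y)\le(4\pi\delta\tau)^{-d\delta/2}\big[B(4\pi\theta\tau)^{-d/2}H(m,t)\big]^\theta\int S(s,x,m,z)^\theta S(m,z,t,y)^\delta\,dz .$$

By Hölder's inequality and (16), the last integral is at most $\delta^{-1}H(s,m)^\theta H(m,t)^\delta$. Consequently

$$B\le\delta^{-1}(\delta^\delta\theta^\theta)^{-d/2}B^\theta .$$

Since $\theta^{-\theta/\delta}=(1+\delta/\theta)^{\theta/\delta}\le e$, we conclude that

$$B\le\delta^{-1/\delta}(e/\delta)^{d/2}.$$

This bound does not depend on $\tau_0$ or $\xi$. Choosing $\xi=a(y-x)/(2(t-s))$ in (15) gives (7). ∎

## 4. Proof of Theorem 3

The potential consists of thin walls moving at increasing speeds. It depends only on time and the first space coordinate.

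The first-coordinate marginals of $g$ and $h_{a,v}$ are one-dimensional kernels $g_c$, for some $c>0$. Moreover, for such a potential $g[q]$ is the product of the one-dimensional perturbed kernel and the free kernel in the remaining variables. We take these remaining variables equal in $x$ and $y$. It therefore suffices to treat $d=1$, provided we show that $q\in\mathcal K(g_c;\eta,0)$ for **every** $c>0$.

**Step 1: one moving wall.** For $n\ge1$, put $\epsilon=2^{-n}$ and

$$W_n=\frac{2\eta(1-\epsilon)}{\epsilon}\,\mathbf 1_{[0,\epsilon]},\qquad w_n(u,z)=W_n(z-2u)\,\mathbf 1_{[0,n]}(u).$$

For all $c>0$ and $y\in\mathbb R$,

$$\int_0^\infty g_c(r,y+2r)\,dr=\tfrac12e^{-c(y+|y|)}\le\tfrac12 .$$

Substitute $z=z'+2u$ in (5) and integrate in $u$ first. For $h=g_c$ and the potential $w_n$, both integrals are then at most

$$\tfrac12\int W_n=\eta(1-2^{-n}).\tag{17}$$

**Step 2: a lower bound.** Let $\psi(x)=\sqrt\eta\,e^{-\eta|x|}$. Then $\|\psi\|_2=1$, and

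$$\int\big(W_n\psi^2-|\psi'|^2\big)\ge2\eta^2(1-\epsilon)e^{-2\epsilon}-\eta^2\ge\eta^2-6\epsilon .$$

Since $W_n$ is bounded and independent of time, $g[W_n](0,\cdot,n,\cdot)$ is the kernel of the self-adjoint operator $e^{n(\Delta+W_n)}$. Apply Jensen's inequality to the spectral measure of $\psi$. As $6n2^{-n}\le3$, this gives

$$\iint\psi(x)\,g[W_n](0,x,n,y)\,\psi(y)\,dx\,dy\ge e^{n\eta^2-3}.\tag{18}$$

Let $C_n=\sup_{x,y}g[w_n](0,x,n,y)/g_a(n,y-x)$. Subtracting $2u$ from a bridge between $(0,x)$ and $(n,y+2n)$ gives a bridge between $(0,x)$ and $(n,y)$. By (6) and $1-a=\eta^2$,

$$\frac{g[W_n](0,x,n,y)}{g(n,y-x)}=\frac{g[w_n](0,x,n,y+2n)}{g(n,y-x+2n)}\le C_n\exp\Big(\frac{\eta^2(y-x+2n)^2}{4n}\Big).$$

Expanding the square and using $\eta<1$, we get

$$g[W_n](0,x,n,y)\le C_n(4\pi n)^{-1/2}e^{n\eta^2+\eta^2(y-x)} .$$

The integrals $\int\psi(x)e^{\pm\eta^2x}dx$ are finite, because $\eta^2<\eta$. Comparison with (18) yields

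$$C_n\ge c_\eta\sqrt n.\tag{19}$$

**Step 3: combining the walls.** Define

$$q_n(u,z)=n^2w_n\big(n^2u,\;n(z-10^n)\big),\qquad q=\sum_{n\ge1}q_n .$$

The function $q_n$ is bounded and is supported in $[0,1/n]\times I_n$, where $I_n=[10^n,10^n+3]$. So $q$ is locally bounded. Also $\iint q_n\le2\eta$.

By parabolic scaling and translation, $q_n$ satisfies the bound (17), and

$$\sup_{x,y}\frac{g[q_n](0,x,1/n,y)}{g_a(1/n,y-x)}=C_n .$$

Since $g[q]\ge g[q_n]$, (19) gives the lower bound claimed in the theorem.

It remains to check the Kato bound for $q$. For all $r,c>0$,

$$g_c(r,y)\le\frac1{\sqrt{2\pi e}\,|y|}\le\frac1{4|y|}.$$

Hence $q_j$ contributes at most $\eta/(2\operatorname{dist}(x,I_j))$ to either integral in (5).

Given $x$, choose an interval $I_n$ nearest to $x$. For $j\ne n$,

$$2\operatorname{dist}(x,I_j)\ge\operatorname{dist}(I_j,I_n)\ge4^{\max(j,n)}\ge2^{j+n}.$$

Use (17) for $q_n$ and the distance bound for the other terms. Each integral in (5) is then at most

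$$\eta(1-2^{-n})+\sum_{j\ne n}\eta\,2^{-j-n}\le\eta .$$

So $q\in\mathcal K(g_c;\eta,0)$ for every $c>0$. ∎

## 5. Two consequences

The first covers the kernels of [BS, Theorem 1.4].

**Corollary 7.** *Let $p\le\Lambda e^{\lambda(t-s)}g_b$ be a transition density on $\mathbb R^d$. Let $0<a<b$ and $q\in\mathcal K(g_b;\eta,Q)$. Put $k=\frac12\big(1+\sqrt{(b+3a)/(b-a)}\big)$, and suppose that $\delta=(1-\Lambda k\eta)/2$ is positive. Then*

$$p[q]\le\Lambda\,\delta^{-1/\delta}\Big(\frac{eb}{a\delta}\Big)^{d/2}e^{\lambda(t-s)+\Lambda kQ(s,t)/\delta}\,g_a .$$

*Proof.* Comparing the series term by term gives $p[q]\le\Lambda e^{\lambda(t-s)}g_b[\Lambda q]$. Rescale space by $\sqrt b$, and apply Theorem 2(i) with $a/b$ in place of $a$. ∎

For time-independent $q$ and $d\ge3$, [BS, Proposition 4.3] supplies explicit $\eta$ and $Q$ for this corollary. With that $\eta$, [BS, Theorem 1.4] requires $\Lambda M\eta<1$, where $M\ge(1-a/b)^{-d}$ is the 4G constant. Corollary 7 replaces $M$ by the smaller constant $k\le\frac12+(1-a/b)^{-1/2}$, and it allows $q$ to depend on time.

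The second consequence needs no smallness assumption. It gives the optimal order of growth of the bridge potential $\mathbb EA$ under the Kato condition.

**Corollary 8.** *Let $q\in\mathcal K(g;\eta,Q)$ with $0<\eta<\infty$, and put $R=|y-x|^2/(4(t-s))$. With a constant $C_d$ depending only on $d$,*

$$\mathbb EA\le C_d\,[\eta+Q(s,t)]\sqrt{1+R}.$$

*The order $\sqrt R$ cannot be improved. The Feynman–Kac kernel $g\,\mathbb Ee^{-A}$ of the potential $-q$ is at least $g\exp\big(-C_d[\eta+Q(s,t)]\sqrt{1+R}\big)$.*

*Proof.* Take $1-a=1/(2+R)$ in Theorem 2(i). Then $k\le\frac12+\sqrt{2+R}\le2\sqrt{1+R}$. Apply the theorem to $\gamma q$ with $\gamma=1/(2k\eta)$, so that $\delta=1/4$. Since $g_a/g=a^{d/2}e^{(1-a)R}$ and $(1-a)R\le1$, Jensen's inequality gives

$$e^{\gamma\,\mathbb EA}\le\frac{g[\gamma q]}{g}\le4^4(4e)^{d/2}e^{4k\gamma Q(s,t)+1}.$$

Taking logarithms and dividing by $\gamma$ proves the first bound. The bound for $-q$ follows from $\mathbb Ee^{-A}\ge e^{-\mathbb EA}$.

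For optimality, take the potential $w_n$ of Section 4, acting on the first coordinate. Its Kato bound (17) holds for every $\eta>0$. Consider the bridge from $(0,0)$ to $(n,2n)$, for which $R=n$. For $n/4\le u\le3n/4$, the density of $Y_u-2u$ on $[0,2^{-n}]$ is at least $c/\sqrt n$, with an absolute constant $c>0$. Since $\int W_n\ge\eta$, we get $\mathbb EA\ge\frac c2\,\eta\sqrt R$. ∎

## References

[BBS] K. Bogdan, Y. Butko, K. Szczypkowski, *Majorization, 4G Theorem and Schrödinger perturbations*, J. Evol. Equ. 16 (2016); arXiv:1411.7907.

[BDS] K. Bogdan, J. Dziubański, K. Szczypkowski, *Sharp Gaussian estimates for heat kernels of Schrödinger operators*, Integral Equations Operator Theory 91 (2019); arXiv:1706.06172.

[BHJ] K. Bogdan, W. Hansen, T. Jakubowski, *Time-dependent Schrödinger perturbations of transition densities*, Studia Math. 189 (2008), 235–254.

[BJS] K. Bogdan, T. Jakubowski, S. Sydor, *Estimates of perturbation series for kernels*, J. Evol. Equ. 12 (2012), 973–984.

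[BS] K. Bogdan, K. Szczypkowski, *Gaussian estimates for Schrödinger perturbations*, Studia Math. 221 (2014); arXiv:1301.4627.

[C] T. Coulhon, *Dimension à l'infini d'un semi-groupe analytique*, Bull. Sci. Math. 114 (1990).

[D] E. B. Davies, *Explicit constants for Gaussian upper bounds on heat kernels*, Amer. J. Math. 109 (1987).

[J] T. Jakubowski, *On combinatorics of Schrödinger perturbations*, Potential Anal. 31 (2009), 45–55.

[JS] T. Jakubowski, K. Szczypkowski, *Sharp and plain estimates for Schrödinger perturbation of Gaussian kernel*, arXiv:2012.06817.

[LVV] V. Liskevich, H. Vogt, J. Voigt, *Gaussian bounds for propagators perturbed by potentials*, J. Funct. Anal. 238 (2006), 245–277.

[MS] P. D. Milman, Yu. A. Semenov, *Heat kernel bounds and desingularizing weights*, J. Funct. Anal. 202 (2003).

[V] H. Vogt, *Perturbation theory for parabolic differential equations*, Habilitationsschrift, TU Dresden, 2010.

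[Z1] Q. S. Zhang, *On a parabolic equation with a singular lower order term. II. The Gaussian bounds*, Indiana Univ. Math. J. 46 (1997), 989–1020.

[Z2] Q. S. Zhang, *A sharp comparison result concerning Schrödinger heat kernels*, Bull. London Math. Soc. 35 (2003), 461–472.
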